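# Exact Level Crossing of Three Neutrino Flavours in Power-Law Supernova Profiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the conversion of $N$ neutrino flavours in a potential $V\propto r^{-p}$, $p>1$, for arbitrary masses, mixing angles and energies. We derive a closed system of $2(N-1)$ integral equations which the crossing probabilities of neutrinos and anti-neutrinos obey exactly. Apart from $p$, its only input is the set of WKB exponents. The ratio of each crossing probability to its WKB exponential lies at all energies between an explicit constant and one, and we calculate its leading deviation from one in the adiabatic limit. For three flavours we also show that the adiabatic perturbation series is a Stieltjes series with convergent Padé approximants. This determines all six probabilities $\nu_e\to\nu_i$ and $\bar\nu_e\to\bar\nu_i$. For the measured oscillation parameters, the WKB exponential of the high-density crossing is accurate to 2.3% at every energy.

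## I. Introduction

The flavour composition of neutrinos leaving a star is controlled by the MSW effect [1] and by the probability of jumps between the matter eigenstates. For two flavours, this crossing probability was first calculated in a linear profile [2]. Supernova envelopes are better described by $V\propto r^{-p}$ with $p\approx3$. Kuo and Pantaleone [3] found the WKB exponent $\Gamma$ for such profiles in the resonant region. Kachelrieß, Strumia, Tomàs and Valle [4] extended it to all mixing angles $\vartheta$ and analysed SN 1987A with the formula

$$
P_c\simeq\frac{e^{-\Gamma}-e^{-\Gamma/\sin^2\vartheta}}{1-e^{-\Gamma/\sin^2\vartheta}} . \tag{1}
$$

This form is exact for an exponential [5] and a $1/r$ profile [3]. For other powers it is an interpolation between the adiabatic and the sudden limit.

Three flavours are usually treated with a second approximation. The crossings at high and low density are taken to be independent [6], so that a $\nu_e$ leaves the star as $\nu_i$ with the probabilities

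$$
P_1\simeq P_HP_L,\qquad P_2\simeq P_H(1-P_L),\qquad P_3\simeq1-P_H . \tag{2}
$$

Fogli et al. [7] combined Eq. (2) with a simple version of Eq. (1), which differed from their numerical two-flavour results by up to $0.02$. Keränen et al. [8] tested the independence of the crossings numerically for three levels and $p=3$. Rigorous exponential asymptotics exist for $N$-level systems [9], but concern the adiabatic limit. Exact $N$-level solutions are known for linear [10], exponential [11] and $1/r$ [12] potentials. We are not aware of one for three flavours in the supernova profile.

This work has two aims. The first is to replace Eqs. (1) and (2) by exact equations, valid for any $N$ and any $p>1$. The main step is to show that the coupling between different crossings is given by explicit Cauchy integrals, so that the equations close. The result is Eq. (24), and the same analysis gives the bounds (25) and the asymptotic formula (26). The second aim is to construct the three-flavour probabilities by a procedure that provably converges, Eq. (31).

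Several tools are borrowed. Turning a scaling symmetry into integral equations is the idea of the ODE/IM correspondence [13], and our kernel is the sinh-Gordon kernel that appears in Al. Zamolodchikov's study of a scalar equation with two exponentials [14]. Corner minors and triangular factorizations are standard in inverse scattering and in multistate Landau-Zener theory [15], as are indefinite Lyapunov forms in stability theory [16]. Section IV B combines trace identities of the Zakharov-Faddeev type [17] with the Stieltjes argument known from the anharmonic oscillator [18].

## II. Neutrino evolution: matter levels, WKB exponents and minors

We label the mass eigenstates $|i\rangle$ by increasing mass. We assume that the masses are distinct and that all $U_{ei}\neq0$. After a rephasing, the electron flavour is the real unit vector $e$ with components $e_i=|U_{ei}|$.

Let $\Delta$ be any unit of mass squared, $\varepsilon_i=(m_i^2-m_1^2)/\Delta$ and $h={\rm diag}(\varepsilon_i)$. We define $r_0$ by $V(r_0)=\Delta/2E$ and set $x=r/r_0$ and $\kappa=\Delta r_0/2E$. The evolution equation is

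$$
i\psi'=\left(k\,h+g\,x^{-p}\,ee^T\right)\psi , \tag{3}
$$

with $(k,g)=(\kappa,\kappa)$ for neutrinos and $(k,g)=(\kappa,-\kappa)$ for anti-neutrinos.

The eigenvalues $\lambda_1<\dots<\lambda_N$ of $H(x)=h+x^{-p}ee^T$ solve ${\cal R}(\lambda)=x^p$, where

$$
{\cal R}(\lambda)=\sum_i\frac{e_i^2}{\lambda-\varepsilon_i}
=\frac{\prod_{l=1}^{N-1}(\lambda-\mu_l)}{\prod_{i=1}^N(\lambda-\varepsilon_i)},
\qquad \varepsilon_l<\mu_l<\varepsilon_{l+1}. \tag{4}
$$

As $x$ grows from $0$ to $\infty$, the level $\lambda_l$ with $l<N$ falls from $\mu_l$ to $\varepsilon_l$, and $\lambda_N$ falls from $\infty$ to $\varepsilon_N$. Thus no level ever enters the gaps $(\mu_j,\varepsilon_{j+1})$.

We take the unit eigenvectors $n_i(x)$ to be positive multiples of $(\lambda_i-h)^{-1}e$. Then $n_i(\infty)=|i\rangle$ and $n_N(0)=e$, while the vectors $f_l=n_l(0)$, $l<N$, span the non-electron flavours. The zeros and poles of ${\cal R}$ are simple. Hence the $n_i$ and the inverse level spacings are analytic in $x^p$ near $x=0$, and in $x^{-p}$ near $x=\infty$.

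For $j=1,\dots,N-1$ we define the WKB exponents $D_j$ and $\bar D_j$ by

$$
\begin{aligned}
\alpha_j&=\sum_{l\le j}\int_{\varepsilon_l}^{\mu_l}|{\cal R}|^{1/p}d\lambda, &\qquad \bar D_j&=2\alpha_j\sin\frac\pi p,\\
\beta_j&=\sum_{l\ge j}\int_{\mu_l}^{\varepsilon_{l+1}}|{\cal R}|^{1/p}d\lambda, & D_j&=2\beta_j\sin\frac\pi p .
\end{aligned} \tag{5}
$$

For $N=2$ and $\varepsilon_2=1$, Euler's integral gives $D_1=(2\pi/p)\sin^2\!\vartheta\;{}_2F_1(1/p,1-1/p;2;\sin^2\vartheta)$. A quadratic transformation of ${}_2F_1$ turns $\kappa D_1$ into the exponent $\Gamma=\pi\gamma_n{\cal F}_n/2$ of Refs. [3,4], with $n=-p$.

Let ${\cal U}(x_2,x_1)$ be the propagator of Eq. (3). For real $k$ and $g$, the unitary scattering matrix is

$$
S=\lim_{x_1\to0,\;x_2\to\infty}e^{ikhx_2}\,{\cal U}(x_2,x_1)\,\exp\!\left(\frac{ig\,x_1^{1-p}}{p-1}\,ee^T\right). \tag{6}
$$

The limit exists because, at each end, the part of the Hamiltonian not removed by the exponential is integrable. Rescaling $x$ shows that $S$ is invariant under $(k,g)\to(\tau k,\tau^{1-p}g)$ for $\tau>0$. For $k>0$ it therefore depends only on $z=k^{p-1}g$. Neutrinos correspond to $z=\kappa^p$ and anti-neutrinos to $z=-\kappa^p$.

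We split $S$ into the column $q_i=\langle i|S|e\rangle$ and the $N\times(N-1)$ block $\Theta_{il}=\langle i|S|f_l\rangle$. The observables are $P_i=|q_i(\kappa^p)|^2$ and $\bar P_i=|q_i(-\kappa^p)|^2$. In the adiabatic limit, $\nu_e$ becomes the heaviest state and $\bar\nu_e$ the lightest. The probabilities to end on the other side of the $j$-th gap are therefore

$$
C_j=\sum_{i\le j}P_i,\qquad \bar C_j=\sum_{i>j}\bar P_i . \tag{7}
$$

We shall calculate them from the corner minors

$$
A_j(z)=\det(\Theta_{il})_{i\le j,\;l\le j},\qquad B_j(z)=\det(-\Theta_{il})_{i>j,\;l\ge j}. \tag{8}
$$

Complex conjugation of Eq. (3) gives $S(z;h)^*=S(-z;-h)$. The change $h\to-h$ reverses the order of the levels and the signs of the $f_l$, so that $B_j(z;h)=A_{N-j}(-z;-h)^*$. By this *mirror symmetry*, every result for the first rows of $\Theta$ implies one for the last rows, with neutrinos and anti-neutrinos exchanged.

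## III. The crossing probabilities beyond the WKB formalism

### A. Analytic continuation of the minors

We fix $j$ and consider antisymmetrized products of $j$ solutions. A hat denotes the action of a one-particle operator on these $j$-fermion states. With $\Pi=ee^T$ and $\sigma=\varepsilon_1+\dots+\varepsilon_j$, let $W(x_2,x_1)$ be the propagator of

$$
iw'=\left[k(\hat h-\sigma)+g\,x^{-p}\,\hat\Pi\right]w . \tag{9}
$$

Both $\hat h-\sigma$ and $\hat\Pi$ are non-negative, so $\|W\|\le1$ for ${\rm Im}\,k\le0$ and ${\rm Im}\,g\le0$. The first operator annihilates $w_\infty=|1\rangle\wedge\dots\wedge|j\rangle$. The second annihilates every state $w$ built only from the $f_l$. For such a unit vector $w$ we define

$$
F_w(k,g)=\lim_{x_1\to0,\;x_2\to\infty}w_\infty^T\,W(x_2,x_1)\,w . \tag{10}
$$

For real $k,g$ and $w=f_{l_1}\wedge\dots\wedge f_{l_j}$, this is the minor of $\Theta$ with rows $1,\dots,j$ and columns $l_1,\dots,l_j$.

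The derivatives of the matrix element in Eq. (10) with respect to $x_1$ and $x_2$ are bounded by $|k|\,\|\hat h-\sigma\|$ and $|g|x_2^{-p}$, respectively. The limit is therefore locally uniform. Hence $F_w$ is analytic when $k$ and $g$ lie in the lower half-plane, and continuous up to the boundary.

By analyticity, the scale invariance extends to complex $\tau$ as long as both arguments stay in the lower half-plane. They do so along the path $\tau=(g/k)^{t/p}$, $0\le t\le1$, on which their phases change linearly. Thus

$$
F_w(k,g)=F_w(\zeta,\zeta)\equiv F_w(\zeta),\qquad \zeta=k^{1-1/p}g^{1/p}. \tag{11}
$$

The lower half of the $z$ plane corresponds to the sector $-\pi/p\le\arg\zeta\le0$, with $\zeta=z^{1/p}$. The same function therefore describes neutrinos at $\zeta=\kappa$ and anti-neutrinos at $\zeta=\kappa e^{-i\pi/p}$. We write $F$ for the case $w=w_0=f_1\wedge\dots\wedge f_j$, so that $A_j(z)=F(z^{1/p})$.

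Next we need the behaviour at large $\zeta$. Put $s=i\zeta$ and $L(x)=\hat H-\sum_{i\le j}\lambda_i$. The real symmetric matrix $L$ has the null vector $v_0=n_1\wedge\dots\wedge n_j$, which moves from $w_0$ to $w_\infty$. On the orthogonal complement, $L\ge\delta=\varepsilon_{j+1}-\mu_j$. Moreover, $x={\cal R}(\lambda_i)^{1/p}$ implies

$$
\int_0^\infty\sum_{i\le j}(\lambda_i-\varepsilon_i)\,dx=\alpha_j .
$$

It follows that $e^{\alpha_js}F_w=\lim_{x\to0}y(x)^Tw$, where $y$ solves the transposed equation $y'=sLy$ with $y(\infty)=w_\infty$. For ${\rm Re}\,s\ge0$ we have $|y|\le1$.

Decomposing $y=y_0v_0+y_\perp$, we find

$$
y_0'=v_0'^{\,T}y_\perp,\qquad |y_\perp|'\ge\delta\,{\rm Re}\,s\;|y_\perp|-|v_0'| .
$$

The function $|v_0'|$ is bounded and integrable. Integrating inwards from infinity gives first $|y_\perp|\le\max|v_0'|/(\delta\,{\rm Re}\,s)$, and then $y=v_0+O(1/{\rm Re}\,s)$ uniformly in $x$. Therefore

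$$
|e^{\alpha_js}F_w|\le1,\qquad e^{\alpha_js}F_w=w_0^Tw+O(1/{\rm Re}\,s). \tag{12}
$$

For the next order, let $L^{-1}$ be the inverse of $L$ on the complement of $v_0$, extended by zero, and let $v_1=-L^{-1}v_0'$. This vector vanishes at both ends and has an integrable derivative. We integrate the identity $[y^T(v_0+v_1/s)]'=y^Tv_1'/s$, insert $y=v_0+O(1/s)$ on the right and integrate by parts. For real $s\to\infty$ this gives

$$
e^{\alpha_js}F=1-\frac{c_j}{s}+O(s^{-2}),\qquad
c_j=\int_0^\infty v_0'^{\,T}L^{-1}v_0'\,dx=\sum_{i\le j<l}\int_0^\infty\frac{(n_l^Tn_i')^2}{\lambda_l-\lambda_i}\,dx>0 . \tag{13}
$$

We denote by $\bar c_j$ the same integral for the anti-neutrino Hamiltonian $h-x^{-p}ee^T$.

### B. Absence of zeros and dispersion relations

We now show that $F$ has no zeros. Choose $\eta$ in the gap $(\mu_j,\varepsilon_{j+1})$. The matrix $J(x)=(H-\eta)^{-1}$ exists for all $x$ and increases, since $J'=p\,x^{-p-1}Jee^TJ\ge0$. Its limits are

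$$
J(0)=\sum_l\frac{f_lf_l^T}{\mu_l-\eta},\qquad J(\infty)=(h-\eta)^{-1}.
$$

For $k=g=\zeta$ and any vector $\chi$, the function $\varphi(x)=e^{s\eta(x_2-x)}\,{\cal U}(x_2,x)^T\chi$ solves $\varphi'=s(H-\eta)\varphi$. Hence

$$
(\varphi^\dagger J\varphi)'=2\,{\rm Re}\,s\;|\varphi|^2+\varphi^\dagger J'\varphi\ge0 . \tag{14}
$$

Together with $J(0)\le J(x_1)$ and $J(x_2)\le J(\infty)$, this implies

$$
e^{2\eta(x_2-x_1){\rm Re}\,s}\sum_l\frac{|\chi^T{\cal U}(x_2,x_1)f_l|^2}{\mu_l-\eta}\le\sum_i\frac{|\chi_i|^2}{\varepsilon_i-\eta}. \tag{15}
$$

Let $\chi\ne0$ have components only for $i\le j$. The right side is then negative, so the numbers $\chi^T{\cal U}f_l$ with $l\le j$ cannot all vanish. Thus the functions converging to $F$ in Eq. (10) have no zeros. Since $F\not\equiv0$ by Eq. (12), Hurwitz's theorem shows that $F$ has none for ${\rm Im}\,\zeta<0$.

For real $\zeta$ we drop the non-negative terms with $l>j$ in Eq. (15) and change the overall sign. The result is an inequality between two positive quadratic forms in $\chi_1,\dots,\chi_j$. We compare their determinants, pass to the limit (10) and let $\eta\to\varepsilon_{j+1}$. Including the mirror statement, we obtain

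$$
|A_j(\kappa^p)|^2\ge a_j\equiv\prod_{l\le j}\frac{\varepsilon_{j+1}-\mu_l}{\varepsilon_{j+1}-\varepsilon_l},\qquad
|B_j(-\kappa^p)|^2\ge b_j\equiv\prod_{l\ge j}\frac{\mu_l-\varepsilon_j}{\varepsilon_{l+1}-\varepsilon_j}. \tag{16}
$$

Our unknowns will be the bounded, non-negative functions

$$
u_j(\kappa)=-\ln|A_j(\kappa^p)|^2,\qquad \bar u_j(\kappa)=-\ln|B_j(-\kappa^p)|^2 .
$$

The function $-\ln|e^{i\alpha_j\zeta}F(\zeta)|^2$ is non-negative and harmonic in the lower half-plane, and continuous up to the real axis. Any such function is the Poisson integral of its boundary values plus a multiple of $|{\rm Im}\,\zeta|$ [19]. The multiple vanishes by Eq. (12).

Since $H$ is real, $F(-\zeta^*)=F(\zeta)^*$. The boundary values are therefore even, and $F$ is real on the imaginary axis. It is positive there by Eq. (12), which fixes the phase. With $\zeta=z^{1/p}$ for $-\pi\le\arg z\le0$, and $\tilde\zeta=e^{i\pi/p}\zeta$, we find

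$$
\begin{aligned}
\ln A_j(z)&=-i\zeta\left[\alpha_j+\frac1\pi\int_0^\infty\frac{u_j(t)\,dt}{t^2-\zeta^2}\right],\\
\ln B_j(z)&=+i\tilde\zeta\left[\beta_j+\frac1\pi\int_0^\infty\frac{\bar u_j(t)\,dt}{t^2-\tilde\zeta^2}\right].
\end{aligned} \tag{17}
$$

Real values of $z$ are approached from below.

The Poisson formula carries the bound (16) into the whole half-plane. Comparing Eqs. (13) and (17) for $s\to\infty$, monotone convergence also gives a sum rule. Thus

$$
a_j\le|e^{i\alpha_j\zeta}F(\zeta)|^2\le1,\qquad \int_0^\infty u_j\,dt=\pi c_j , \tag{18}
$$

and likewise for the mirror quantities. Evaluating Eq. (17) on the opposite half of the real $z$ axis, we get

$$
|A_j(-\kappa^p)|^2=e^{-\kappa\bar D_j-Ku_j},\qquad |B_j(\kappa^p)|^2=e^{-\kappa D_j-K\bar u_j}. \tag{19}
$$

Here $Ku=\int_0^\infty K(\kappa,t)u(t)\,dt$, with the positive kernel of unit integral

$$
K(\kappa,t)=\frac{2\kappa\sin(\pi/p)}{\pi}\;\frac{t^2+\kappa^2}{t^4-2t^2\kappa^2\cos(2\pi/p)+\kappa^4}. \tag{20}
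$$

### C. Unitarity and the closed system

For $N\ge3$, unitarity involves minors other than $A_j$ and $B_j$. We now show that these are fixed by the corner minors.

Define two $(N-1)\times(N-1)$ triangular matrices $X$ and $Y$ with unit diagonal. Row $j$ of $X$ is the linear combination of the rows $1,\dots,j$ of $\Theta$ that has the form $(0,\dots,0,1,*,\dots,*)$. Row $j$ of $Y$ is the combination of the rows $j+1,\dots,N$ that has the form $(*,\dots,*,1,0,\dots,0)$. These combinations exist and are unique because $A_j$ and $B_j$ do not vanish. We set $Z=Y^\dagger$, so that $X$ and $Z$ are both upper triangular.

Unitarity states that $\Theta\Theta^\dagger=1-qq^\dagger$. The Gram determinant of the first $j$ rows of $\Theta$ is therefore $1-\sum_{i\le j}|q_i|^2$. The first $j$ rows of $X$ arise from them by a transformation of determinant $1/A_j$. Together with the mirror statement, this gives

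$$
\sum_{i>j}|q_i|^2=|A_j|^2\det(XX^\dagger)_{\le j},\qquad
\sum_{i\le j}|q_i|^2=|B_j|^2\det(Z^\dagger Z)_{\ge j}. \tag{21}
$$

The subscripts indicate which rows and columns are kept.

Now apply the linear combinations that define row $j$ of $X$ and of $Y$ to the column $q$, and call the results $\xi_j$ and $\xi_j'$. For $j\le l$, row $j$ of $X$ and row $l$ of $Y$ are built from disjoint sets of rows of $\Theta$. Only the term $-qq^\dagger$ contributes to their scalar product, so $(XZ)_{jl}=-\xi_j\xi_l'^*$. The diagonal elements equal one, and hence $(XZ)_{jl}=\xi_j/\xi_l$.

By Cramer's rule, $A_j\xi_j$ is the minor of the unitary matrix $(\Theta,q)$ with rows $1,\dots,j$ and columns $1,\dots,j-1,N$. By Jacobi's identity for complementary minors, it equals $B_j^*\det(\Theta,q)$; the sign $(-1)^{N-j}$ is absorbed in the definition (8). Thus, for real $z$,

$$
(XZ)_{jl}=G_{jl}\equiv\frac{B_j^*A_l}{A_jB_l^*},\qquad j\le l . \tag{22}
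$$

This factorization problem can be solved explicitly. For $l>j$ we have $X_{jl}=F_w/F$ with $w=f_1\wedge\dots\wedge f_{j-1}\wedge f_l$. By Eqs. (12) and (18), $X_{jl}$ is bounded and analytic in the lower half of the $z$ plane, and vanishes for $z\to-i\infty$. By mirror symmetry, $Z_{jl}$ has the same properties in the upper half-plane.

Equations (16) and (19) show that $|G_{jl}|^2$ is $O(e^{-\kappa(D_j-D_l)})$ for $z=\kappa^p$ and $O(e^{-\kappa(\bar D_l-\bar D_j)})$ for $z=-\kappa^p$. Both exponents are negative, so $G_{jl}$ is bounded and square integrable. We claim that

$$
\begin{gathered}
X_{jl}(z)=-\int_{-\infty}^\infty\frac{dz'}{2\pi i}\,\frac{T_{jl}(z')}{z'-z+i0},\qquad
Z_{jl}(z)=\int_{-\infty}^\infty\frac{dz'}{2\pi i}\,\frac{T_{jl}(z')}{z'-z-i0},\\
T_{jl}=G_{jl}-\sum_{j<m<l}X_{jm}Z_{ml}.
\end{gathered} \tag{23}
$$

The proof is by induction on $l-j$. Equation (22) reads $X_{jl}+Z_{jl}=T_{jl}$. The entries inside $T_{jl}$ are bounded and, by the induction hypothesis, square integrable, so $T_{jl}\in L^2$. The two Cauchy integrals then belong to the Hardy spaces $H^2$ of their half-planes, and their boundary values add up to $T_{jl}$ [19].

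It follows that $X_{jl}$ minus its Cauchy integral, and the second Cauchy integral minus $Z_{jl}$, agree on the real axis. They join into an entire function bounded by ${\rm const}\,(1+|{\rm Im}\,z|^{-1/2})$. Averaging over unit discs shows that this function is bounded, hence constant. It vanishes at $-i\infty$, which proves Eq. (23).

Adding the two relations (21), we arrive at the main result. For all real $z$ and $j=1,\dots,N-1$,

$$
\boxed{\;|A_j|^2\det(XX^\dagger)_{\le j}+|B_j|^2\det(Z^\dagger Z)_{\ge j}=1\;} \tag{24}
$$

Here $A_j$ and $B_j$ are given by Eq. (17), and $X$ and $Z$ by Eqs. (22) and (23). Taken at $z=\pm\kappa^p$, these are $2(N-1)$ real equations for the $2(N-1)$ real functions $u_j(\kappa)$ and $\bar u_j(\kappa)$. Masses and mixing angles enter only through the exponents (5). The second term at $z=\kappa^p$ is the crossing probability $C_j$, and the first term at $z=-\kappa^p$ is $\bar C_j$.

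### D. Bounds and the adiabatic limit

By the Cauchy-Binet formula, $\bar C_j$ is the sum of the squared moduli of all minors formed from the first $j$ rows of $\Theta$. Equivalently, it is the maximum of $|F_w(\kappa e^{-i\pi/p})|^2$ over unit vectors $w$. Equation (12) bounds this from above, and the choice $w=w_0$ with Eq. (18) bounds it from below. For all $\kappa>0$,

$$
b_j\,e^{-\kappa D_j}\le C_j\le e^{-\kappa D_j},\qquad a_j\,e^{-\kappa\bar D_j}\le\bar C_j\le e^{-\kappa\bar D_j}. \tag{25}
$$

For $\kappa\to\infty$, Eq. (12) shows that the minors other than $A_j$ change $\bar C_j$ only by a factor $1+O(\kappa^{-2})$. The function $\kappa K(\kappa,t)$ is bounded and tends to $(2/\pi)\sin(\pi/p)$. Dominated convergence and the sum rule (18) then give

$$
C_j=e^{-\kappa D_j}\left[1-\frac{2\bar c_j\sin(\pi/p)}{\kappa}+o(\kappa^{-1})\right]. \tag{26}
$$

The same formula holds for $\bar C_j$ with $\bar D_j$ and $c_j$. The first correction for neutrinos is thus set by the non-adiabaticity of anti-neutrinos, and conversely.

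These results also explain the status of Eq. (1). For $N=2$ there are no Cauchy integrals. If $K$ is replaced by a delta function, which is its limit for $p\to1$ and $p\to\infty$, the system becomes $C=e^{-\kappa D}(1-\bar C)$ and $\bar C=e^{-\kappa\bar D}(1-C)$. Its solution has the double-exponential form. However, such a formula has no $1/\kappa$ term, so by Eq. (26) it cannot be exact for any $1<p<\infty$.

## IV. Three-flavour oscillations in supernova envelopes

### A. General discussion

For $N=3$ there is a single Cauchy integral, with density $G_{12}=B_1^*A_2/(A_1B_2^*)$. Let $X_\pm$ and $Z_\pm$ be the values of $X_{12}$ and $Z_{12}$ at $z=\pm\kappa^p$. Equations (19), (21) and (24) become

$$
\begin{aligned}
P_1&=\exp\left[-\kappa D_1+K\ln\bar P_1\right],\\
\bar P_3&=\exp\left[-\kappa\bar D_2+K\ln P_3\right],\\
1-P_3&=(1+|Z_+|^2)\exp\left[-\kappa D_2+K\ln\frac{1-\bar P_3}{1+|Z_-|^2}\right],\\
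1-\bar P_1&=(1+|X_-|^2)\exp\left[-\kappa\bar D_1+K\ln\frac{1-P_1}{1+|X_+|^2}\right].
\end{aligned} \tag{27}
$$

For $p=3$ the kernel is

$$
K(\kappa,t)=\frac{\sqrt3\,\kappa}{\pi}\,\frac{t^2+\kappa^2}{t^4+t^2\kappa^2+\kappa^4}\le\frac{\sqrt3}{\pi\kappa}.
$$

Equations (18) and (19) then give a second lower bound, $C_j\ge\exp(-\kappa D_j-\sqrt3\,\bar c_j/\kappa)$. It holds at all energies and is sharp through order $1/\kappa$.

The factorization (2) corresponds to neglecting $Z_{12}$, so that $X_{12}=G_{12}$. Equation (24) then splits into the two-flavour relations $|A_2|^2+|B_2|^2=1$ and $|A_1|^2+|B_1/B_2|^2=1$, with $P_H=|B_2|^2$ and $P_L=|B_1/B_2|^2$.

The neglected function can be bounded. We use Eq. (15) with $j=1$, $\chi=|1\rangle$, real $\zeta$ and $\eta\to\varepsilon_2$, and divide by $|\Theta_{11}|^2\le1$. This bounds $X_{12}=\Theta_{12}/\Theta_{11}$ for real $\zeta$, and the maximum principle extends the bound to the half-plane. With the mirror statement, we have for all real $z$

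$$
|X_{12}|^2\le\frac{(\mu_2-\varepsilon_2)(\mu_1-\varepsilon_1)}{(\varepsilon_2-\mu_1)(\varepsilon_2-\varepsilon_1)},\qquad
|Z_{12}|^2\le\frac{(\varepsilon_2-\mu_1)(\varepsilon_3-\mu_2)}{(\mu_2-\varepsilon_2)(\varepsilon_3-\varepsilon_2)}. \tag{28}
$$

### B. Summation of the adiabatic series

We now construct the three-flavour probabilities. By Eq. (21), $|q_3|=|A_2|$ and $|q_1|=|B_1|$ for both signs of $z$. By mirror symmetry it is enough to determine $A_2$, that is, the function $u_2=-\ln P_3$. We do this through its moments.

For $j=2$, two-fermion states can be identified with ordinary vectors. Then $v_0=n_3$ and $L=\lambda_3-H$. We define recursively

$$
v_{m+1}=-L^{-1}\Big(v_m'+\sum_{l=1}^m\rho_l\,v_{m-l}\Big),\qquad \rho_m=v_0'^{\,T}v_m . \tag{29}
$$

This involves only algebra and differentiation. The bracket is orthogonal to $v_0$ by the choice of $\rho_m$.

All level spacings in $L$ now grow as $x^{-p}$ at the origin, so $L^{-1}$ is $x^p$ times an analytic function of $x^p$. By induction, for $m\ge1$, the vector $v_m$ is $x^{p+m(p-1)}$ times an analytic function of $x^p$ near $0$. Near infinity it is $x^{-p-m}$ times an analytic function of $x^{-p}$. Hence these $v_m$ vanish at both ends, and all $v_m'$ and $\rho_m$ are integrable.

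Consider the trial function

$$
\tilde w=\exp\Big(\sum_{m=1}^Ms^{-m}\int_0^x\rho_m\,dx'\Big)\sum_{m=0}^{M+1}s^{-m}v_m .
$$

By Eq. (29), the integral of $|\tilde w'+sL\tilde w|$ is $O(s^{-M-1})$ for real $s\to\infty$. We integrate $(y^T\tilde w)'=y^T(\tilde w'+sL\tilde w)$ and use $|y|\le1$. This proves the asymptotic expansion

$$
\ln\left(e^{\alpha_2s}F\right)\sim\sum_{m\ge1}s^{-m}\int_0^\infty\rho_m\,dx .
$$

By Eq. (17), the left side equals $-\frac1\pi\int_0^\infty s\,u_2(t)\,dt/(t^2+s^2)$. Equations (16) and (25), with $a_2=e_3^2$, give

$$
0\le u_2\le\frac{1-P_3}{P_3}\le\frac{e^{-\kappa D_2}}{e_3^2}.
$$

We may therefore expand the integral in $1/s$ to any order. Comparing coefficients, we find all moments,

$$
I_m\equiv\int_0^\infty t^{2m}u_2(t)\,dt=(-1)^{m+1}\pi\int_0^\infty\rho_{2m+1}\,dx,\qquad
0<I_m\le\frac{(2m)!}{e_3^2\,D_2^{2m+1}} . \tag{30}
$$

Carleman's theorem states that a positive measure on $[0,\infty)$ is determined by its moments $I_m$ if $\sum_mI_m^{-1/2m}=\infty$ [20]. By Eq. (30), this applies to $u_2\,dt$ in the variable $t^2$.

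Let $t_l^2$ and $\omega_l>0$ be the nodes and weights of the $M$-point Gauss rule. They are fixed algebraically by $\sum_{l=1}^M\omega_lt_l^{2m}=I_m$ for $0\le m<2M$. Every weak limit of these discrete measures has the moments $I_m$, so they converge to $u_2\,dt$. Inserting this into Eq. (17), we obtain for ${\rm Im}\,\zeta<0$

$$
\boxed{\;\ln F(\zeta)=-i\zeta\left[\alpha_2+\frac1\pi\lim_{M\to\infty}\sum_{l=1}^M\frac{\omega_l}{t_l^2-\zeta^2}\right]\;} \tag{31}
$$

The finite sums are the Padé approximants of the adiabatic series. The probabilities are

$$
\bar P_3=\lim_{M\to\infty}\exp\Big[-\kappa\bar D_2-\sum_{l=1}^M\omega_lK(\kappa,t_l)\Big],\qquad P_3=|F(\kappa-i0)|^2 . \tag{32}
$$

The same construction for $-h$ gives $P_1$ and $\bar P_1$, and normalization gives $P_2$ and $\bar P_2$. The WKB exponential is the member $M=0$ of the sequence (32), which converges at every energy and for all mixing angles.

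The error at finite $M$ can be bounded using only the moments. Let $Q_M$ be the orthonormal polynomial of degree $M$ in $t^2$, whose zeros are the nodes. The Gauss rule is exact for the polynomial $[1-Q_M(t^2)^2/Q_M(\zeta^2)^2]/(t^2-\zeta^2)$. The error of the sum in Eq. (31) is therefore

$$
\frac1{Q_M(\zeta^2)^2}\int_0^\infty\frac{Q_M(t^2)^2\,u_2(t)\,dt}{t^2-\zeta^2}.
$$

For $p=3$ and $\zeta=\kappa e^{-i\pi/3}$ we have $|t^2-\zeta^2|\ge\kappa^2$. Hence the error in $\ln\bar P_3$ is at most $2/(\pi\kappa|Q_M(\zeta^2)|^2)$.

### C. The measured oscillation parameters

We take the normal ordering with the rounded values $\sin^2\vartheta_{12}=0.31$, $\sin^2\vartheta_{13}=0.022$, $\Delta=2.5\times10^{-3}\,{\rm eV}^2$ and $\varepsilon=(0,\,0.03,\,1)$. The zeros of Eq. (4) are $\mu_1=0.0207$ and $\mu_2=0.9782$. Equations (25) and (28) give, for every energy and every $p>1$,

$$
0.9775\le(1-P_3)\,e^{\kappa D_2}\le1,\qquad 0.67\le P_1\,e^{\kappa D_1}\le1,\qquad |Z_{12}|^2<2.3\times10^{-4}. \tag{33}
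$$

A single exponential with the three-flavour exponent $D_2$ thus describes the high-density crossing with a relative error of at most 2.3%. For the inverted ordering, $\varepsilon=(0,\,0.97,\,1)$, this crossing is $\bar C_1$. There $a_1\approx0.978$ gives the same accuracy.

For $p=3$ and the normal ordering, freezing the slowly varying factors in Eq. (5) gives the estimates $D_2\approx0.046$ and $D_1-D_2\approx0.065$. The two crossings therefore become non-adiabatic at similar energies, despite the hierarchy of the mass splittings.

The profile of Ref. [4], $V=1.5\times10^{-9}\,{\rm eV}\,(10^9\,{\rm cm}/r)^3$, has $\kappa\approx9\times10^3\,(20\,{\rm MeV}/E)^{2/3}$. At the energies of SN 1987A, Eq. (25) confirms that the evolution in this profile is adiabatic. The crossing probabilities become of order one at a few hundred GeV, an energy range relevant for neutrinos from jets inside collapsing stars [21].

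## V. Summary and Discussion

We have derived exact equations for the level crossing of any number of neutrino flavours in a potential $V\propto r^{-p}$, $p>1$. Scale invariance joins neutrinos and anti-neutrinos into common analytic functions. The corner minors of the scattering matrix have no zeros, and the remaining minors follow from them by Cauchy integrals. Unitarity then gives the closed system (24), which takes the place of both the double-exponential formula and the assumption of independent crossings.

The WKB exponentials approximate the exact probabilities within explicit constant factors at all energies, and their leading correction is given by Eq. (26). For three flavours, Eqs. (29)–(32) construct all probabilities of the electron flavour as limits of explicit expressions.

Two mathematical questions remain open. We have not shown that Eq. (24) has only one solution for given exponents, or that its iteration converges. None of the results above relies on this, and for three flavours the physical probabilities are fixed uniquely by the moments (30). We have also not determined how fast Eq. (31) converges. We expect it to be slow for small $\kappa$ and near the real $\zeta$ axis, where $P_3$ and $\bar P_1$ are obtained.

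Finally, the results concern a static power-law profile with the standard matter potential. Shock fronts, composition boundaries and neutrino self-interactions are not included. We have not repeated the likelihood analysis of Ref. [4], since KamLAND [22] has settled the choice between the solar solutions that it addressed.
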